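\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\dt}{\bullet}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{A short proof that the Leray spectral sequence is motivic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The purpose of this note is to prove a theorem of Arapura
\cite[3.1]{A1} using only classical sheaf theory. Suppose that the
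singular cohomology of quasiprojective varieties over a subfield of $\C$
has been enriched so as to take values in an Abelian category, for example
mixed Hodge structures or Nori's motives. The theorem says that the Leray
spectral sequence of a projective morphism lifts to this category,
naturally in the morphism.

Arapura's method, based on an observation of Nori, is to identify the
Leray spectral sequence with that of a filtration by subvarieties. In
\cite{A1} this identification occupies a series of lemmas on the filtered
derived category and Deligne's shifted filtration. The simplest proof known
to us is the later one in \cite{A2}, which also refines the theorem.
There some of the homological algebra is replaced by a criterion of de
Cataldo and Migliorini \cite{CM} for one filtration to agree, in the
filtered derived category, with the shift of another; see also \cite{C}.
Antieau \cite{An} treats such comparisons by means of Beilinson's
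$t$-structure. Gorinov and Kosolapov \cite{GK} have extended Arapura's
argument to proper maps of arbitrary complex varieties. Ruimy and Tubach
\cite[\S 4.4]{RT} obtain a more general result from a theory of integral
Nori motives over a base.

In outline, our argument runs as follows. Both spectral sequences come
from a single double complex, the one by which Godement defines the Leray
spectral sequence. One belongs to the filtration $L$ by columns, and the
other to a filtration $S$ by subvarieties. Neither filtration contains the
other, so we intersect them. The $E_1$ page of $L\cap S$ injects into that
of $L$ and surjects onto that of $S$, and both maps are isomorphisms on
$E_2$ (lemma~\ref{lemma:meet}). This is the whole comparison. It needs no
derived category, filtered resolution, truncation functor or shift of
indices, and it is natural because the two maps are induced by the
identity. It replaces \cite[3.3, 3.4, 3.9--3.13]{A1}, or alternatively the
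criterion of \cite{CM} and the formalism behind it. Independence of choices
and functoriality are then settled together by one uniqueness argument.

The saving is thus on the homological side. The geometric ingredients are
the same as Arapura's, namely Jouanolou's trick \cite{Jo} and the basic
lemma of Beilinson \cite{Be} and Nori \cite{N}. We prove both, the second by
Nori's method, so that the complete argument is on the page and nothing is
assumed beyond textbook facts. The use of two filtrations on one complex,
and the vanishing condition that we impose on them, are as in \cite{CM}.
For the skeleta of a CW complex, comparisons of this kind are classical
\cite{DK, Ba}.

\section{Preliminaries}

Fix a field $\kappa$ with an embedding into $\C$. A variety is a
quasiprojective $\kappa$-scheme, possibly reducible. Subvarieties and
morphisms are defined over $\kappa$. Sheaves and cohomology refer to the
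complex points with their classical topology.

An {\em enriched Betti theory} \cite[\S 1]{A1} consists of an Abelian
category $\A$, a faithful exact functor $\Phi:\A\to Ab$, and contravariant
$\A$-valued functors $\cH^i(X,X')$ of a variety $X$ and a closed subvariety
$X'$, with natural long exact sequences for triples. It is required that
$\Phi$ carry these functors and sequences to those of integral singular
cohomology. (For rational theories, read $\Q$ for $\Z$ throughout.) A
morphism of $\A$ is determined by its image under $\Phi$, and it is
invertible if that image is.

Morphisms and isomorphisms of spectral sequences are understood from $E_2$
onwards, and they include the filtered abutment. Our filtrations are finite
in each degree, so a morphism which is invertible on $E_2$ is an
isomorphism.

Given a sheaf $\F$ and a locally closed set $V$, let $\F_V$ be the extension
by zero of $\F|_V$. For closed subvarieties $X''\subseteq X'\subseteq X$, we
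make the usual identification of $H^i(X,\Z_{X'-X''})$ with the singular
cohomology $H^i(X',X'')$, which respects pullbacks and connecting maps
\cite[III.1]{Br}. We use two standard facts about maps of locally compact
Hausdorff spaces.

\begin{enumerate}
\item[(BC)] {\em Base change} \cite[2.6.7]{KS}. The direct images with
proper support $R^qf_!$ commute with base change. In particular, if $f$ is
proper, then the stalks of $R^qf_*\G$ are the cohomology groups of the
fibers, and $R^qf_*(\G_{f^{-1}U})=(R^qf_*\G)_U$ for $U$ open.

\item[(HI)] {\em Homotopy invariance} \cite[\S 2.7]{KS}. Suppose that,
locally on $Y$, the map $u:T\to Y$ admits a fiberwise deformation retraction
onto a section. Then $u^*:H^i(Y,\F)\to H^i(T,u^*\F)$ is an isomorphism for
every sheaf $\F$.
\end{enumerate}

Next we recall the construction of the Leray spectral sequence
\cite[II.4.17]{G}, \cite[IV.6]{Br}. Let $\cC^\dt\F$ be the canonical flasque
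resolution of a sheaf $\F$ on $Y$, and let $C^\dt(Y,\F)$ be its complex of
global sections. Both are exact functors of $\F$. For a map $f:X\to Y$ and
a sheaf $\G$ on $X$, the double complex
$$K^{ab}(\G)=C^a(Y,f_*\cC^b\G)$$
is therefore an exact functor of $\G$. Since $f_*\cC^b\G$ is flasque, the
augmentation
\begin{equation}\label{eq:aug}
C^\dt(X,\G)\to \operatorname{Tot}K(\G)
\end{equation}
is a quasiisomorphism. For any double complex $K$, write $h^qK$ for the
complex whose $a$th term is $H^q(K^{a\dt})$. Then
\begin{equation}\label{eq:vert}
h^qK(\G)=C^\dt(Y,R^qf_*\G).
\end{equation}
The column filtration $L^pK=\bigoplus_{a\ge p}K^{a\dt}$ has a spectral
sequence with $E_1^{\dt q}=h^qK$. For $K=K(\Z)$ this is the Leray spectral
sequence
$$\LL(f):\quad E_2^{pq}=H^p(Y,R^qf_*\Z)\Rightarrow H^{p+q}(X,\Z).$$
A morphism from $f':X'\to Y'$ to $f$ is a pair of maps $g:X'\to X$ and
$h:Y'\to Y$ with $fg=hf'$. It induces a pullback map of double complexes,
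compatible with (\ref{eq:aug}), and this makes $\LL$ a contravariant
functor.

A sheaf on a variety is {\em weakly constructible} if it is locally constant
on each member of some finite partition into locally closed subvarieties.
The next lemma is well known. We recall the usual d\'evissage because we need
the partition to be defined over $\kappa$.

\begin{lemma}\label{lemma:constr}
If $f:X\to Y$ is projective and $\G$ is weakly constructible, then so is
$\bigoplus_q R^qf_*\G$.
\end{lemma}

\begin{proof}
The sum is finite by (BC). Weakly constructible sheaves are stable under
kernels, cokernels and extensions. Embed $X$ in $Y\times\PP^N$, cut $\PP^N$
into affine spaces, and project away one coordinate at a time. This reduces
us to showing that $R^q\pi_!\G$ is weakly constructible when $\pi$ is a
projection $Y\times\Aff^1\to Y$. By (BC) and Noetherian induction, we may
replace $Y$ by a nonempty open subset of $Y_{red}$. So we may assume that $Y$
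is smooth and affine, and that $\G$ is locally constant both on and off the
zero set of a monic polynomial in $\mathcal O(Y)[z]$ with invertible
discriminant. This zero set and its complement are topological fiber bundles
over $Y$, so each contributes locally constant direct images.
\end{proof}

\section{Intersecting two filtrations}

\begin{lemma}\label{lemma:meet}
Let $K$ be a first quadrant double complex of Abelian groups, with a finite
filtration $K=S^0K\supseteq S^1K\supseteq\cdots$ by double subcomplexes.
Assume that for every $q$, the complex $B=h^qK$ has the following properties.
\begin{enumerate}
\item[(a)] The maps $h^q(S^pK)\to B$ are injective. We write $S^pB$ for their
images.
\item[(b)] $H^i(\Gr_S^pB)=0$ for $i\ne p$.
\end{enumerate}
Put $I^p=L^p\cap S^p$. Then the identity of $K$ induces isomorphisms of
spectral sequences
$$E(K,L)\longleftarrow E(K,I)\longrightarrow E(K,S).$$
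\end{lemma}

\begin{proof}
Let $F$ be any one of $L,I,S$. Each column of $F^pK$ is zero, or a column of
$K$, or a column of $S^pK$. So (a) holds for $F$, and the long exact
sequences give $h^q(\Gr_F^pK)=\Gr_F^pB$. Property (b) also holds for $F$.
Indeed, $\Gr_L^pB$ is just $B^p$ placed in degree $p$, while $\Gr_I^pB$ is the
complex
$$S^pB^p\to \Gr_S^pB^{p+1}\to \Gr_S^pB^{p+2}\to\cdots,$$
which starts in degree $p$ and has the same cohomology as $\Gr_S^pB$ in
degrees $>p$.

Thus the column spectral sequence of the double complex $\Gr_F^pK$ is
concentrated in column $p$ at $E_2$. This gives isomorphisms
\begin{equation}\label{eq:E1}
E_1^{pq}(K,F)=H^{p+q}(\Gr_F^pK)\cong H^p(\Gr_F^pB)=E_1^{p0}(B,F)
\end{equation}
which commute with the maps from $I$ to $L$ and to $S$. On the right hand
side, these two maps are
$$B^p\hookleftarrow\{x\in S^pB^p\mid dx\in S^{p+1}B^{p+1}\}
\twoheadrightarrow H^p(\Gr_S^pB).$$
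For $F=L$, the isomorphism (\ref{eq:E1}) commutes with $d_1$, which is the
differential of $B$ on both sides. The injection shows that it then commutes
with $d_1$ for $F=I$, and the surjection gives the same for $F=S$. The
spectral sequence of $(B,F)$ has only one row by (b), so in all three cases
$$E_2^{pq}(K,F)\cong E_2^{p0}(B,F)=H^p(B).$$
Under these identifications, both maps of the lemma are the identity of
$H^p(B)$.
\end{proof}

A {\em filtration} $Y_\dt$ of a variety $Y$ is an increasing sequence of
closed subvarieties, with $Y_p=\emptyset$ for $p<0$ and $Y_p=Y$ for $p\gg0$.
Following \cite{A1}, we call it {\em cellular} for a sheaf $\F$ if
$$H^i(Y,\F_{Y_p-Y_{p-1}})=0\quad\text{whenever } i\ne p.$$
Given a filtration $X_\dt$ of $X$, let $E(X_\dt)$ be the spectral sequence of
$C^\dt(X,\Z)$ filtered by the subcomplexes $C^\dt(X,\Z_{X-X_{p-1}})$.

\begin{cor}\label{cor:compare}
Let $f:X\to Y$ be projective, and let $Y_\dt$ be cellular for every
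$R^qf_*\Z$. Then there is an isomorphism $\LL(f)\cong E(f^{-1}Y_\dt)$ which is
the identity on $H^*(X,\Z)$. It is natural for morphisms $(g,h):f'\to f$
such that $h(Y'_p)\subseteq Y_p$ for all $p$.
\end{cor}

\begin{proof}
Put $X_p=f^{-1}Y_p$, $K=K(\Z)$ and $S^pK=K(\Z_{X-X_{p-1}})$. Then
$E(K,L)=\LL(f)$, and (\ref{eq:aug}) identifies $E(K,S)$ with $E(X_\dt)$. By
(\ref{eq:vert}) and (BC),
$$h^q(S^pK)=C^\dt(Y,(R^qf_*\Z)_{Y-Y_{p-1}}).$$
Since $C^\dt(Y,-)$ is exact, (a) holds and (b) is the assumption on $Y_\dt$.
So the lemma applies. For $(g,h)$ as in the statement, we have
$g^{-1}(X-X_p)\subseteq X'-X'_p$. The pullback map of double complexes
therefore preserves $S$ as well as $L$, and hence it preserves $L\cap S$.
\end{proof}

\begin{remark}
Some hypothesis on $Y_\dt$ is needed even to get a morphism
$\LL(f)\to E(f^{-1}Y_\dt)$ which is the identity on the abutment, although
none is imposed in \cite[3.13]{A1}. Let $f$ be the identity of
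$Y=\Aff^1-\{0\}$, and take $Y_0=Y$. Then $L^1H^1(Y,\Z)=\Z$, but
$S^1H^1(Y,\Z)=0$.
\end{remark}

\section{Main theorem}

Let $(\cH,\Phi)$ be an enriched Betti theory with values in $\A$.

\begin{thm}[Arapura]\label{thm:main}
There is a contravariant functor which assigns to each projective morphism
of varieties $f:X\to Y$ a spectral sequence
$$\E(f):\quad \E_2^{pq}\Rightarrow\cH^{p+q}(X)$$
in $\A$, together with a natural isomorphism $\LL(f)\cong\Phi\E(f)$ which is
the identity on $H^*(X,\Z)$.
\end{thm}

Taking for $\cH$ the theory of Deligne \cite{D}, we obtain:

\begin{cor}
For a projective morphism of complex quasiprojective varieties, the Leray
spectral sequence is, functorially, a spectral sequence of mixed Hodge
structures.
\end{cor}

Given corollary~\ref{cor:compare}, three steps remain.
\begin{enumerate}
\item[A)] The spectral sequence $E(X_\dt)$ lifts to $\A$
(lemma~\ref{lemma:couple}).
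\item[B)] The base can be replaced by an affine variety
(lemma~\ref{lemma:jou}), and this has arbitrarily large cellular filtrations
(corollary~\ref{cor:flags}).
\item[C)] Whatever choices are made in B, the pullback maps between Leray
spectral sequences lift uniquely.
\end{enumerate}

\begin{lemma}\label{lemma:couple}
There is a spectral sequence $\E(X_\dt)$ in $\A$, with abutment $\cH^*(X)$
and functorial in the filtered variety $(X,X_\dt)$, such that
$\Phi\E(X_\dt)=E(X_\dt)$.
\end{lemma}

\begin{proof}
The argument is that of \cite[3.8]{A1}. The long exact sequences of the
triples $(X,X_p,X_{p-1})$ form an exact couple in $\A$, with terms
$\cH^{p+q}(X,X_{p-1})$ and $\cH^{p+q}(X_p,X_{p-1})$. The exact functor $\Phi$
takes it to the exact couple of the filtered complex defining $E(X_\dt)$.
\end{proof}

\begin{lemma}[Jouanolou]\label{lemma:jou}
For every variety $Y$, there is an affine variety $T$ and a Zariski locally
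trivial bundle of affine spaces $u:T\to Y$, such that every morphism from an
affine variety to $Y$ lifts to $T$.
\end{lemma}

\begin{proof}
Choose a projective closure $\bar Y$, and sections $s_0,\ldots,s_m$ of an
ample line bundle $M$ on $\bar Y$ whose common zero set is $\bar Y-Y$. Let
$$T=\Big\{(y,w)\in\bar Y\times\PP^m \ \Big|\ \sum s_i(y)w_i\ne0\Big\}.$$
This is the nonvanishing locus of a section of an ample bundle on a
projective scheme, so it is affine. It maps to $Y$, and over $\{s_i\ne0\}$
the functions $s_iw_j/\sum_k s_kw_k$, for $j\neq i$, trivialize it. Given
$v:V\to Y$ with $V$ affine, the $v^*s_i$ generate $v^*M$. So there are
sections $w_i$ of $v^*M^{-1}$ with $\sum (v^*s_i)w_i=1$, and these define a
lift.
\end{proof}

\begin{lemma}[Beilinson, Nori]\label{lemma:basic}
Let $Y$ be an affine variety of dimension $\le n$, and let $\F$ be a sheaf
which is locally constant off a closed subvariety $V$ of dimension $<n$.
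Then there is a closed subvariety $Z\supseteq V$ of dimension $<n$ such that
$H^i(Y,\F_{Y-Z})=0$ for $i\ne n$.
\end{lemma}

\begin{proof}
We follow \cite{N}, and use induction on $n$. For $n=0$, take $Z=\emptyset$.
Let $n>0$. We may assume that $Y$ is reduced. Noether normalization gives a
finite morphism $\nu:Y\to\Aff^n$. Off some hypersurface containing $\nu(V)$,
it is a (possibly empty) covering and $\nu_*\F$ is locally constant. By (BC),
$H^i(Y,\F_{\nu^{-1}U})=H^i(\Aff^n,(\nu_*\F)_U)$ for every open $U$. We may
therefore assume that $Y=\Aff^n$ and, after a linear change of coordinates,
that $V$ is the zero set of a squarefree polynomial
$$P(b,z)=z^m+a_1(b)z^{m-1}+\cdots+a_m(b),\qquad b\in\Aff^{n-1},\quad m\ge1.$$
Consider the family of closed discs
$$\pi:D=\Big\{(b,z)\ \Big|\ |z|\le1+\sum|a_i(b)|\Big\}\to\C^{n-1}.$$
It is proper, and the fiber $D_b$ contains the set $V_b$ of roots of $P(b,z)$
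in its interior.

The stalk of $R^j\pi_*(\F_{Y-V}|_D)$ at $b$ is $H^j_c(D_b-V_b,\F)$. Draw a
simple polygonal arc through all the roots, in the interior of $D_b$,
beginning and ending at roots (a point if there is only one root). This
divides $D_b-V_b$ into open intervals and a half open annulus
$S^1\times(0,1]$. A local system on such an annulus has no compactly
supported cohomology. Hence the direct images vanish except for
$$\F'=R^1\pi_*(\F_{Y-V}|_D).$$
The discriminant of $P$ is a nonzero polynomial in $b$. Off its zero set, the
pair $(D,V)$ is a topological fiber bundle, so $\F'$ is locally constant
there. By induction, there is a closed subvariety $Z'\subset\Aff^{n-1}$ of
dimension $<n-1$, with complement $U'$, such that $\F'_{U'}$ has cohomology
only in degree $n-1$.

Put $Z=V\cup(Z'\times\Aff^1)$ and $U=Y-Z$. Let $r:\C^n\to D$ be the radial
retraction in the variable $z$. Then $U=r^{-1}(U\cap D)$, and $r$ restricts to
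a deformation retraction of $U$ onto $U\cap D$. Since $\F|_U$ is locally
constant, it follows that $\F_U\cong r^*(\F_U|_D)$. By (HI) and (BC),
$$H^i(Y,\F_U)\cong H^i(D,\F_U|_D)\cong H^{i-1}(\Aff^{n-1},\F'_{U'}),$$
and this vanishes for $i\ne n$.
\end{proof}

Call a filtration $Y_\dt$ a {\em flag} if $\dim Y_p\le p$ for all $p\geq 0$.
For example, one may take $Y_p=\emptyset$ for $p<\dim Y$, and $Y_p=Y$
otherwise.

\begin{cor}\label{cor:flags}
Let $\F$ be a weakly constructible sheaf on an affine variety $Y$. Every flag
$Y'_\dt$ is contained in a flag $Y_\dt$ which is cellular for $\F$.
\end{cor}

\begin{proof}
Put $Y_p=Y$ for $p\ge\dim Y$, and proceed downwards. Given
$Y_p\supseteq Y'_p$ of dimension $\le p$, the sheaf $\F|_{Y_p}$ is locally
constant off a closed subvariety of dimension $<p$, which we may enlarge to
contain $Y'_{p-1}$. The lemma, with $n=p$, provides $Y_{p-1}$.
\end{proof}

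\begin{proof}[Proof of theorem~\ref{thm:main}]
Choose $u:T\to Y$ as in lemma~\ref{lemma:jou}, and let $f_T:X_T\to T$ be the
base change of $f$. By a {\em model} of $f$, we mean such a $T$ together with
a flag $T_\dt$ which is cellular for $\bigoplus_qR^qf_{T*}\Z$. Models exist by
lemma~\ref{lemma:constr} and corollary~\ref{cor:flags}. Given one, put
$\E=\E(f_T^{-1}T_\dt)$, and consider the composite
$$\theta:\LL(f)\longrightarrow\LL(f_T)\longrightarrow\Phi\E.$$
The first map is the pullback, which is an isomorphism on $E_2$ by (BC) and
(HI). The second is the isomorphism of corollary~\ref{cor:compare}. On
abutments, $\theta$ is $\Phi$ applied to the pullback
$\cH^*(X)\to\cH^*(X_T)$. That pullback is therefore invertible, and we use it
to identify the abutment of $\E$ with $\cH^*(X)$. Thus $\E$ lifts $\LL(f)$.

Now let $\phi=(g,h):f'\to f$ be a morphism. Take any models $T_\dt$ of $f$ and
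$T'_\dt$ of $f'$, with associated lifts $(\E,\theta)$ and $(\E',\theta')$. We
claim that there is a unique morphism $\gamma:\E\to\E'$ with
$$\Phi\gamma=\theta'\circ\phi^*\circ\theta^{-1}.$$
Uniqueness holds because $\Phi$ is faithful. For existence, use
lemma~\ref{lemma:jou} to lift $T'\to Y'\to Y$ to a morphism $k:T'\to T$.
Suppose first that $k(T'_p)\subseteq T_p$ for all $p$. Then
$g\times k:X'_{T'}\to X_T$ preserves the filtrations. It induces a morphism
$\gamma$ by lemma~\ref{lemma:couple}, and the required equation is the
naturality in corollary~\ref{cor:compare}.

In general, corollary~\ref{cor:flags} gives a second model $T''_\dt$ of $f$,
on the same variety $T$, with
$$T''_p\supseteq T_p\cup\overline{k(T'_p)}.$$
Let $(\E'',\theta'')$ be its lift. The case just treated, applied to the
identity of $T$ and to $k$, gives morphisms
$$\E\stackrel{\alpha}{\longleftarrow}\E''\stackrel{\beta}{\longrightarrow}\E',
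\qquad \Phi\alpha=\theta\circ(\theta'')^{-1},\qquad
\Phi\beta=\theta'\circ\phi^*\circ(\theta'')^{-1}.$$
Since $\Phi\alpha$ is invertible, so is $\alpha$. Then
$\gamma=\beta\alpha^{-1}$ proves the claim.

Choose one model for each $f$, and let $\E(f)$ be its lift. By uniqueness,
$\phi\mapsto\gamma$ respects identities and composition. So $\E$ is a functor
and $\theta$ is a natural isomorphism. On abutments $\gamma$ equals
$\cH^*(g)$, since this is true after applying $\Phi$. The claim for
$\phi=\mathrm{id}$ also shows that $\E(f)$ is independent of the model, up to
a unique isomorphism compatible with $\theta$.
\end{proof}

\section{Compactly supported cohomology}

The same proof gives the known version for pairs (compare \cite[\S 4]{A1} and
\cite[6.1]{A2}). Let $f:X\to Y$ be projective, let $Z\subseteq X$ be a closed
subvariety, and put $\G=\Z_{X-Z}$. Replace the constant sheaf by $\G$ in
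corollary~\ref{cor:compare}, and by the pullback of $\G$ in the definition of
a model. In lemma~\ref{lemma:couple}, use the triples
$(X,X_p\cup Z,X_{p-1}\cup Z)$. Nothing else changes, and we find that
$$H^p(Y,R^qf_*\G)\Rightarrow H^{p+q}(X,Z)$$
lifts naturally to $\A$.

In particular, extend $f$ to a morphism $\bar f:\bar X\to\bar Y$ of projective
compactifications, and apply this to $\bar f$ with $Z=\bar X-X$. By (BC),
$R^q\bar f_*\G$ is the extension by zero of $R^qf_*\Z$. So we obtain a lift to
$\A$ of
$$H^p_c(Y,R^qf_*\Z)\Rightarrow H^{p+q}_c(X,\Z).$$

\begin{thebibliography}{CM}

\bibitem[An]{An} B. Antieau, {\em Spectral sequences, d\'ecalage, and the
Beilinson $t$-structure}, arXiv:2411.09115 (2024)

\bibitem[A1]{A1} D. Arapura, {\em The Leray spectral sequence is motivic},
Invent. Math. 160 (2005); numbering as in arXiv:math/0301140

\bibitem[A2]{A2} D. Arapura, {\em Motivic sheaves revisited},
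arXiv:1908.08262 (2019)

\bibitem[Ba]{Ba} D. W. Barnes, {\em Spectral sequence constructors in algebra
and topology}, Mem. Amer. Math. Soc. 317 (1985)

\bibitem[Be]{Be} A. Beilinson, {\em On the derived category of perverse
sheaves}, in Lect. Notes in Math. 1289, Springer-Verlag (1987)

\bibitem[Br]{Br} G. Bredon, {\em Sheaf theory}, 2nd ed., Springer-Verlag (1997)

\bibitem[C]{C} M. de Cataldo, {\em The standard filtration on cohomology with
compact supports with an appendix on the base change map and the Lefschetz
hyperplane theorem}, arXiv:0901.0660 (2009)

\bibitem[CM]{CM} M. de Cataldo, L. Migliorini, {\em The perverse filtration and
the Lefschetz hyperplane theorem}, Ann. of Math. 171 (2010); arXiv:0805.4634

\bibitem[D]{D} P. Deligne, {\em Th\'eorie de Hodge II, III}, Publ. Math. IHES
40 (1971), 44 (1974)

\bibitem[DK]{DK} E. Dyer, D. S. Kahn, {\em Some spectral sequences associated
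with fibrations}, Trans. Amer. Math. Soc. 145 (1969)

\bibitem[G]{G} R. Godement, {\em Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann (1958)

\bibitem[GK]{GK} A. Gorinov, E. Kosolapov, {\em Affine models for Noetherian
schemes}, arXiv:2605.25249 (2026)

\bibitem[Jo]{Jo} J.-P. Jouanolou, {\em Une suite exacte de Mayer--Vietoris en
$K$-th\'eorie alg\'ebrique}, in Lect. Notes in Math. 341, Springer-Verlag (1973)

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds},
Springer-Verlag (1990)

\bibitem[N]{N} M. Nori, {\em Constructible sheaves}, in Algebra, arithmetic and
geometry (Mumbai, 2000), TIFR (2002); arXiv:1808.02417

\bibitem[RT]{RT} R. Ruimy, S. Tubach, {\em Nori motives (and mixed Hodge
modules) with integral coefficients}, arXiv:2407.01462 (2024)

\end{thebibliography}
\end{document}
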